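# Privacy, Expectations, and Explosive Growth in a Data Economy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an economy whose research runs on labor, compute, and personal data reaches infinite output in finite time, given that everyone in it optimizes. The economy has physical capital, any number of research fields with general concave technologies, consumers who value privacy, and bounded random shocks to policy and productivity. The outcome depends on one number, a loop gain computed from the technology and the income elasticity of data supply. Above one, every rational expectations equilibrium explodes. Below one, every equilibrium grows exponentially, and under a curvature condition that covers Cobb–Douglas, all do so at the same explicit rate. Expectations and initial conditions do not affect this classification, but property rights over data do. When sellers of data bear any fixed fraction of the privacy harm, the market has the planner's threshold. When they bear none, the market can explode although the planner would not, with infinitely negative welfare.

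## 1. Introduction

Research increasingly runs on personal data and computing power. Both are produced by the economy, so more knowledge can bring more of the inputs that create knowledge. If this loop is strong enough, standard growth equations give infinite output in finite time, a *singularity*. Yet each link in the loop is a choice. People who expect to be rich soon have little reason to save. Inventors who expect rapid progress expect short-lived profits. Richer consumers ask more for their privacy. Does a data economy grow steadily or explode when its members foresee all this, and does the market choose as a planner would? Neither a balanced growth path (BGP) nor a model with fixed saving rates can tell us.

We answer both questions in a model that extends Cong, Xie, and Zhang (2021, henceforth CXZ). We add physical capital, goods as a research input, and a network of fields that learn from each other. Research technologies need no particular functional form, so they can include automated researchers, bottlenecks, and synthetic data. Productivity and policy may be random, and beliefs may depend on sunspots. We study every equilibrium from the given initial stocks.

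Our main result is a threshold in terms of a *loop gain* $\Gamma$. If $\Gamma>1$, every equilibrium reaches a singularity with probability one. If $\Gamma<1$, none does, and growth is exponential. For Cobb–Douglas and two wider classes of technologies, all equilibria then share one long-run growth rate. The same conclusions hold for the social planner. Pessimism cannot prevent an explosion, and optimism cannot cause one.

Privacy enters $\Gamma$ through the income elasticity of data supply. This elasticity is one when data are released without regard to privacy. It is negative as soon as sellers bear a fixed part of the harm, however small. At the parameter values of CXZ, this is the difference between growth of 3.1% a year and a singularity with infinite privacy loss. Privacy rights can also stop an explosion driven by automated research, though a synthetic substitute for personal data can remove this brake.

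The proof does not solve for equilibrium. It shows that optimizing behavior implies two inequalities: very productive research is not left waiting, and very unproductive research does not advance. These inequalities determine the path on a logarithmic scale. For that step we borrow the method of fluid limits from queueing theory (Rybko and Stolyar 1992, Dai 1995).

The paper contributes first to the literature on explosive growth, surveyed by Trammell and Korinek (2023). Aghion et al. (2019) give singularity conditions for automated research. Davidson et al. (2026) extend them to innovation networks, and Cunningham et al. (2026) give an eigenvalue condition that includes compute and data. These conditions are derived from laws of motion under given allocation rules. Erdil and Besiroglu (2023) note that consumption smoothing could lower saving. The closest result to ours is Proposition 7 of Farboodi et al. (2026), which obtains a singularity with optimally saving households in a task model of data-driven automation. We establish both sides of a threshold for a general class of technologies, with purposeful research and privacy-conscious data supply.

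We also add to the theory of semi-endogenous growth with data (Romer 1990, Jones 1995, Jones and Tonetti 2020). Its central prediction is that policy does not change the long-run growth rate. Jones (1995) and CXZ show this by comparing BGPs. Arnold (2006) analyzes the path converging to the BGP of the Jones model, and Le Van et al. (2026) prove global convergence under fixed allocation shares. We prove the prediction for all equilibria, without assuming that they converge to a BGP. The income effect that drives data supply comes from CXZ, who build on Stokey (1998) and Jones (2016).

## 2. The Model

Time is continuous. There are consumers, a final good producer, and innovators in fields $i=1,\dots,m$. All processes are progressively measurable with respect to a filtration that satisfies the usual conditions and may contain sunspots.

### 2.1. Representative Consumers

Population is $L(t)=e^{nt}$ with $n>0$. Each consumer supplies one unit of labor, consumes $c$, and licenses $\varphi_i$ units of data to field $i$. Welfare is

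$$
\mathbb E\int_0^T e^{-(\rho-n)t}\Big[\frac{c^{1-\gamma}}{1-\gamma}-\sum_i\varphi_i^\sigma\Big]dt,\qquad \gamma>1,\quad\sigma>1. \tag{1}
$$

Here $T\le\infty$ is the date of the singularity, defined below. Flow utility has supremum zero, and (1) assigns that value to all dates after $T$.

Data are generated by consumption and may also be capped by law:

$$
0\le\varphi_i\le\chi c,\qquad \varphi_i\le\chi\bar y^{\,\bar\varepsilon}. \tag{2}
$$

Here $\chi>0$, $\bar\varepsilon\le1$, and $\bar y$ is potential output per head. The first constraint is the level form of the one in CXZ. The second is redundant if $\bar\varepsilon=1$ and is a fixed quota if $\bar\varepsilon=0$.

The decision to release data puts weight $\omega(t)$ on the privacy harm. We consider two regimes.

- Privacy is **priced** if $\omega$ stays between two positive constants. Consumer ownership is $\omega=1$. Other values represent partial liability or data taxes.
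- Privacy is **unpriced** if $\omega\equiv0$. This describes firms that own data and pay for them through lower prices (Farboodi and Veldkamp 2021). It also describes people whose privacy is already lost through what others disclose (Acemoglu et al. 2022).

### 2.2. The Final Good Producer

Output is $Y=K^\alpha(Al_EL)^{1-\alpha}$, where $0\le\alpha<1$ and $l_E$ is the share of labor in production. Productivity is $A=\prod_{i=1}^mN_i^{a_i}$, where $N_i$ is the knowledge stock of field $i$ and $a_i>0$. Actual and potential output per head are

$$
y=\bar y\,l_E^{1-\alpha},\qquad \bar y=(K/L)^\alpha A^{1-\alpha}. \tag{3}
$$

We call capital stock $0$ and write $N_0=K$. It is dropped if $\alpha=0$. All initial stocks are positive.

The owners of stock $i$ receive a share $\kappa_i(t)$ of output. These shares summarize markups, patent protection, taxes, and subsidies. Under the markup of Romer (1990) with one field, $\kappa_0=\alpha^2$ and $\kappa_1=\alpha(1-\alpha)$. Any remaining surplus or deficit passes to consumers lump sum.

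### 2.3. Innovators

Field $i$ uses labor $l_i$, goods $r_i$ (such as compute), and data $\varphi_i$, all per head. Let $N=(N_1,\dots,N_m)$. The growth rate $g_i=\dot N_i/N_i$ obeys

$$
0\le g_iN_i\le\eta_i(t)\,F_i(N;\,l_iL,\,r_iL,\,\varphi_iL). \tag{4}
$$

Capital fits (4) with $g_0=\dot K/K+\delta$, $\delta\ge0$, $\eta_0=1$, and $F_0(N;L,R,D)=R$. It uses no labor or data.

**Assumption 1.** For $i\ge1$, $F_i$ is continuous, nonnegative, and nondecreasing. It is concave in $(L,R,D)$ and positive when these inputs are positive. In addition:

(a) There is a nonnegative matrix $Z$ with spectral radius below one such that $F_i(Ne^z;\cdot)\le e^{(Zz)_i}F_i(N;\cdot)$ for all vectors $z\ge0$. Products and exponentials of vectors are taken coordinatewise.

(b) The limit

$$
f_i(z;\ell,r,d)=\lim_{M\to\infty}\frac1M\ln F_i\big(e^{Mz};e^{M\ell},e^{Mr},e^{Md}\big) \tag{5}
$$

exists for all real arguments, and $f_i(0;1,1,1)>0$ for some $i$.

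Part (a) says that ideas get harder to find. It is the network version of the condition $\zeta<1$ in CXZ. The function $f=(f_1,\dots,f_m)$ converts growth rates of inputs into growth rates of research output. It exists for every nested CES technology: a Cobb–Douglas nest becomes a weighted sum, substitutes become a maximum, and complements become a minimum.

**Assumption 2.** (a) For some $\underline\kappa>0$, at all dates $\kappa_i\ge\underline\kappa$, $\sum_i\kappa_i\le1-\underline\kappa$, and $\underline\kappa\le\eta_i\le1/\underline\kappa$.

(b) $\hat\rho:=\rho-n-(\gamma-1)\alpha(n+\delta)>0$.

(c) If $\alpha>0$, then $\bar y(0)>\delta K(0)$.

Part (b) says that never investing gives finite utility. Part (c) is used only for the planner.

### 2.4. Equilibrium Definition

Because a path may end in finite time, we measure its progress by a clock that counts both time and growth:

$$
s(t)=t+\sum_iu_i(t),\qquad u_i(t)=\int_0^tg_i(t')\,dt'. \tag{6}
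$$

A *feasible path* satisfies (2)–(4) and the labor and goods constraints on an interval $[0,T)$, with $s(t)\to\infty$ as $t\uparrow T$. It *explodes* if $T<\infty$, in which case $\bar y(t)\to\infty$ as $t\uparrow T$. Define $t_j$ by $s(t_j)=j$ for $j=0,1,\dots$.

Let $\mu>0$ be the marginal utility of income, $w$ the wage, and $p_i\ge0$ the price of data. Let $v_i$ be the market value of stock $i$ per head, in units of utility. An *equilibrium* is a feasible path with such prices that satisfies (E1)–(E4) at almost every date, together with (E5).

- **(E1)** $(c,\varphi)$ maximizes $\frac{c^{1-\gamma}}{1-\gamma}-\omega\sum_i\varphi_i^\sigma-\mu(c-p\cdot\varphi)$ subject to (2).
- **(E2)** $w=(1-\alpha)y/l_E$.
- **(E3)** $(l_i,r_i,\varphi_i,g_i)$ maximizes $v_ig_i-\mu(wl_i+r_i+p_i\varphi_i)$ subject to (4).
- **(E4)** $c+\sum_ir_i=y$ and $l_E+\sum_il_i=1$.
- **(E5)** With $W_i=e^{-(\rho-n)t}v_i$ and $\Pi_i=e^{-(\rho-n)t}\kappa_i\mu y$, we have $\mathbb E\,W_i(0)<\infty$ and

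$$
W_i(t)=\mathbb E_t\int_t^T\Pi_i(t')\,e^{u_i(t)-u_i(t')}dt',\qquad \lim_{j\to\infty}\mathbb E\,W_i(t_j)=0. \tag{7}
$$

Condition (E5) states that assets are worth their discounted dividends and that the consumer's transversality condition holds. The exponential factor records that existing units share their income with later ones. Appendix EC.2.1 proves that equilibria exist in deterministic economies, on both sides of the threshold.

The economy of CXZ has $m=1$, $a_1=1$, $\alpha=0$, and $F=N^\zeta D^\xi L^{1-\xi}$. Measure their output net of intermediate goods and let $\beta$ be their labor share. Then $\kappa_1=1-\beta$ and $\omega=2-\beta$ reproduce their equilibrium conditions, after rescaling prices, wherever (2) is slack.

### 2.5. The Loop Gain

The *income elasticity of data supply* is

$$
\varepsilon=\begin{cases}\min\{\bar\varepsilon,\ (1-\gamma)/\sigma\}&\text{if privacy is priced,}\\ \bar\varepsilon&\text{if privacy is unpriced.}\end{cases} \tag{8}
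$$

A payment proportional to income is worth about $\bar y^{1-\gamma}$ in utility. It therefore buys about $\bar y^{(1-\gamma)/\sigma}$ units of data from someone who bears the harm.

Let $G(\ell,r,d)$ be the unique vector solving

$$
G=f(G;\ell,r,d)^+, \tag{9}
$$

where $+$ denotes the positive part. It gives the knowledge growth that the input growth rates $(\ell,r,d)$ can sustain. The positive part appears because a field starved of inputs keeps what it knows. Put $H(t,Q)=G(nt,\,nt+Q,\,nt+\varepsilon Q)$ and define

$$
\Gamma=\Gamma(\varepsilon)=a\cdot G(0,1,\varepsilon),\qquad \Phi(g)=a\cdot H(1,g). \tag{10}
$$

To interpret $\Gamma$, let log income rise by a large amount while population stays fixed. Compute follows one for one, and data follow with elasticity $\varepsilon$. Then $\Gamma$ is the resulting rise in log productivity per unit of the initial rise. It is nondecreasing in $\varepsilon$.

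When $\Gamma<1$, the equation $g=\Phi(g)$ has a smallest nonnegative solution $g^*$, which is positive. Appendix EC.1.1 verifies these facts. We write $h=(I-Z)^{-1}\mathbf 1$.

## 3. Data Economy in the Long Run

Assumptions 1 and 2 hold throughout. We begin with the market, compare it with the planner, and then turn to data ownership and regulation.

### 3.1. Threshold and Growth Rate in a Decentralized Economy

**Proposition 1.** *In every equilibrium, the following holds with probability one.*

*(a) If $\Gamma>1$, then $T<\infty$ and output is unbounded on $[0,T)$.*

*(b) If $\Gamma<1$, then $T=\infty$ and*

$$
0<g^*\le\liminf_{t\to\infty}\frac{\ln\bar y(t)}t\le\limsup_{t\to\infty}\frac{\ln\bar y(t)}t\le\frac{n\,a\cdot h}{1-\Gamma}.
$$

The proof is in Appendix EC.1.5. Part (a) can be read without taking infinite output literally: when $\Gamma>1$, no equilibrium keeps output finite at all dates. Growth must then be stopped by something outside the model, because consumption smoothing will not stop it.

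**Proposition 2.** *Let $\Gamma<1$. Suppose either that all $f_i$ are convex, or that all $f_i$ are concave and $n+\varepsilon g^*>0$. Then in every equilibrium, with probability one,*

$$
\frac{\ln\bar y(t)}t\to g^*,\qquad\frac{\ln N(t)}t\to H(1,g^*),\qquad\frac{\ln c(t)}t\to g^*,\qquad\limsup_{t\to\infty}\frac{\ln\varphi_i(t)}t\le\varepsilon g^*.
$$

*The last two limits are taken outside a null set of dates.*

The convex case covers nested CES technologies whose elasticities of substitution are all at least one. The concave case covers those whose elasticities are all at most one, provided aggregate data grow. The rate $g^*$ does not depend on $\rho$, on initial stocks, on beliefs, or on the paths of $\kappa_i$ and $\eta_i$. Within the priced regime it does not depend on $\omega$ either.

### 3.2. Threshold and Growth Rate under the Planner's Solution

The planner maximizes (1) over feasible paths in the deterministic economy with constant $\eta_i$ and no legal cap. The problem need not be concave, and the planner is free to choose a singularity.

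**Proposition 3.** *An optimal path exists. Every optimal path satisfies Proposition 1, and the statements about $\bar y$ and $N$ in Proposition 2, with $\varepsilon=(1-\gamma)/\sigma$.*

Thus an uncapped market that prices privacy explodes exactly when the planner does, apart from the borderline case $\Gamma=1$. Under the conditions of Proposition 2 it also has the planner's growth rate. CXZ obtain this equality for the BGPs of their one-field model. Cong et al. (2022) find that it fails in a related model with $\zeta=1$, a case that Assumption 1(a) excludes.

### 3.3. Cobb–Douglas Innovation Networks

Let $F_i=\big(\prod_jN_j^{Z_{ij}}\big)L^{\lambda_i}R^{\nu_i}D^{\xi_i}$ with nonnegative exponents and $0<\lambda_i+\nu_i+\xi_i\le1$. For a set $S$ of fields, put $\pi_S=a_S^\top(I-Z_{SS})^{-1}$ and $\Gamma_S=\pi_S(\nu+\varepsilon\xi)_S$. Appendix EC.2.2 shows that

$$
\Gamma=\max_S\Gamma_S,\qquad g^*=\max_S\frac{n\,\pi_S(\lambda+\nu+\xi)_S}{1-\Gamma_S}\quad\text{if }\Gamma<1, \tag{11}
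$$

where the empty set contributes zero. The economy grows at the rate of its fastest subnetwork.

If every $\nu_i+\varepsilon\xi_i$ is positive, then $\Gamma>1$ exactly when $Z+(\nu+\varepsilon\xi)a^\top$ has spectral radius above one. An eigenvalue test of the kind used for fixed allocations is then valid in general equilibrium. In this case the economy also explodes whenever $Z$ itself has spectral radius at least one.

With priced privacy that test can fail. Take $Z=0$, $a=(2,2)$, $\varepsilon=-1$, $F_1=L^{1/4}R^{3/4}$, and $F_2=L^{1/4}D^{3/4}$. The matrix has spectral radius zero, yet $\Gamma=3/2$ and every equilibrium explodes. The linear calculation offsets the first field with a decline in the second, but knowledge cannot decline.

### 3.4. Data Ownership and Regulatory Policies

**Proposition 4.** *If $\Gamma(0)<1$, every feasible path that explodes has $\int_0^T\sum_i\varphi_i^\sigma\,dt=\infty$. Hence, if privacy is unpriced and $\Gamma(0)<1<\Gamma(\bar\varepsilon)$, every equilibrium explodes and has welfare $-\infty$, whereas an optimal path has finite welfare and does not explode.*

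In the economy of CXZ, (11) gives $\Gamma=\xi\varepsilon^+/(1-\zeta)$ and $g^*=n/(1-\zeta-\xi\varepsilon)$. Their parameter values are $\zeta=0.85$, $\xi=0.5$, $\gamma=2.5$, $\sigma=1.5$, and $n=0.02$. With no cost of processing data, as in their baseline, we obtain the following.

| Regime | $\varepsilon$ | $\Gamma$ | Outcome in every equilibrium |
|---|---|---|---|
| Priced, no cap | $-1$ | $0$ | Growth at 3.1%, the planner's rate |
| Unpriced, fixed quota | $0$ | $0$ | Growth at 13.3% |
| Unpriced, no cap | $1$ | $10/3$ | Singularity, welfare $-\infty$ |

The first row is the BGP rate of CXZ. Where privacy cannot be priced, a cap restores this rate if it tightens with income at elasticity $(1-\gamma)/\sigma$. The level of the cap has no effect on the long-run rate.

Synthetic data limit what privacy law can do. Consider one field with $a_1=1$ and

$$
F=N^\zeta\min\{L+R,\ D+\vartheta R\}^\lambda,\qquad 1-\zeta<\lambda\le1.
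$$

Compute replaces researchers perfectly and replaces personal data at rate $\vartheta$. If $\vartheta=0$, then $\Gamma=\lambda\varepsilon^+/(1-\zeta)$, so priced privacy rules out a singularity despite fully automated research. If $\vartheta>0$, however small, then $\Gamma=\lambda/(1-\zeta)>1$ under every data regime.

## 4. Transitional Dynamics: A Global Analysis

Propositions 1–3 rest on two bounds that hold however far the economy is from balanced growth. Define a benchmark data supply and the *potential growth rate* of stock $i$ by

$$
\bar\varphi=\min\{\bar y,\bar y^{\varepsilon}\},\qquad x_i=\frac{F_i(N;L,\bar yL,\bar\varphi L)}{N_i}. \tag{12}
$$

Both depend only on the date and the current stocks. Call $[t_j,t_{j+1})$ *stage* $j$, and let $\tau_j=t_{j+1}-t_j\le1$ be its duration.

**Lemma 1.** *There is a constant $C$ such that, almost surely in every equilibrium and on every optimal path, each stock $i$ satisfies*

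$$
x_i(t_j)\,\tau_j^3\le j^4\quad\text{for all large }j, \tag{A}
$$

$$
u_i(t_{j+1})-u_i(t_j)\le Cx_i(t_j)\quad\text{for all }j. \tag{B}
$$

*In equilibrium, moreover, total asset value is at most $C\min\{1,\mathbb E_t[T-t]\}$ times potential output.*

Bound (A) says that a stage is short whenever some stock has very high potential growth. An investment can have little private value only if its dividends will soon be diluted or heavily discounted. Both require rapid growth. So the only belief that deters very productive research is a belief that the stage is about to end anyway.

Bound (B) says that stocks with low potential growth barely move. Labor and goods are limited by feasibility. Data are limited by (2), or by what innovators can afford to pay for them.

Three implications follow. First, the low-growth phase that CXZ find numerically can only be a delay, since Proposition 1 excludes permanent stagnation. Second, under priced privacy and the conditions of Proposition 2, the privacy loss per head vanishes in every equilibrium. Third, a foreseen singularity is preceded by a fall to zero in the ratio of asset values to potential output.

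## 5. Conclusion

Whether a data economy explodes depends on its research technology and on how its data supply responds to income. Forward-looking behavior does not move the threshold. Pricing privacy reverses the sign of the data feedback and gives the market the planner's threshold.

Several questions remain open. We do not classify the case $\Gamma=1$, and outside the conditions of Proposition 2 we only bound the growth rate. We do not claim that equilibrium is unique or that its levels are efficient. Finally, the model allows bottlenecks in research but keeps the final good Cobb–Douglas. Bottlenecks in production would drive some income shares to zero, and the market and the planner might then have different thresholds.

# Proofs and Extended Discussions

## EC.1. Proofs of Lemmas and Propositions

Below, $C$ is a positive constant that may change from line to line. It depends only on parameters and initial stocks.

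### EC.1.1. Preliminary Facts

**Technology.** Since $F_i$ is concave and nonnegative,

$$
F_i(N;\theta L,\theta R,\theta D)\ge\theta F_i(N;L,R,D)\quad\text{for }0\le\theta\le1, \tag{EC.1}
$$

and the reverse holds for $\theta\ge1$. With monotonicity and Assumption 1(a), this makes $\ln F_i$ Lipschitz in the logarithms of its arguments. Hence the limit (5) is locally uniform, and $f$ is Lipschitz, nondecreasing, and positively homogeneous. Since $Zh=h-\mathbf 1$, for $\theta\ge0$ we have

$$
\begin{aligned}
f(z+\theta h;\ell,r,d)&\le f(z;\ell,r,d)+\theta(h-\mathbf 1),\\
f(z;\ell+\theta,r+\theta,d+\theta)&\le f(z;\ell,r,d)+\theta\mathbf 1.
\end{aligned} \tag{EC.2}
$$

So $z\mapsto f(z;\ell,r,d)^+$ is a monotone contraction in the norm $\max_i|z_i|/h_i$. Its fixed point $G$ is unique, continuous, nondecreasing, and positively homogeneous. By iteration, $z\ge f(z;\cdot)^+$ implies $z\ge G$, and $z\le f(z;\cdot)^+$ implies $z\le G$.

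Let $b=G(0,1,\varepsilon)$, so that $\Gamma=a\cdot b$. For $t,Q\ge0$, (EC.2) gives

$$
f(Qb+nth;\ nt,\,nt+Q,\,nt+\varepsilon Q)\le Qb+nth. \tag{EC.3}
$$

Together with monotonicity, this yields $Qb\le H(t,Q)\le Qb+nth$. In particular $\Phi(g)\le\Gamma g+n\,a\cdot h$ for $g\ge0$. Assumption 1(b) gives $\Phi(0)>0$. Thus if $\Gamma<1$, then $g^*>0$ exists and $\Phi(g)>g$ on $[0,g^*)$.

**Feasible paths.** Define

$$
U(t)=e^{-(\rho-n)t}\bar y^{1-\gamma}=U(0)\exp\Big\{-\hat\rho t-(\gamma-1)\Big[\alpha u_0+(1-\alpha)\sum_{i\ge1}a_iu_i\Big]\Big\}. \tag{EC.4}
$$

Then $U$ falls at rate at least $\hat\rho$ and tends to zero as $s\to\infty$. Within a stage, $t$ and each $u_i$ change by at most one. So $U$, $\bar y$, $\bar\varphi$, and $x_i$ change by at most a factor $C$.

If $\alpha>0$, then $x_0=(AL/K)^{1-\alpha}$ and $g_0\le x_0$. Therefore $\dot x_0/x_0\ge(1-\alpha)(n+\delta-x_0)$, and

$$
x_0\ge\underline x:=\min\{x_0(0),\,n+\delta\}>0. \tag{EC.5}
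$$

Since $l_i\le1$ and $r_i\le\bar y$, (4) and (EC.1) give

$$
g_i\le Cx_i\,(1+\varphi_i/\bar\varphi). \tag{EC.6}
$$

Thus (B) follows once we show

$$
\int_{t_j}^{t_{j+1}}(\varphi_i/\bar\varphi)^\sigma dt\le C. \tag{EC.7}
$$

If $\bar y\le1$ or $\varepsilon=\bar\varepsilon$, then (2) gives $\varphi_i/\bar\varphi\le\chi$. In the remaining case privacy is priced and $\bar\varphi^\sigma=\bar y^{1-\gamma}$.

### EC.1.2. Proof of Lemma 1: The Decentralized Economy

Let $\Lambda=\sum_iv_ig_i$. Normalize by setting $\tilde v_i=v_i\bar y^{\gamma-1}$, $\tilde\Lambda=\Lambda\bar y^{\gamma-1}$, $\tilde\mu=\mu\bar y^\gamma$, and $\tilde c=c/\bar y\le1$. Pointwise statements hold almost surely at almost every date.

*Step 1: marginal utility.* In (E1) the consumer may raise $c$, scale $(c,\varphi)$ down, or lower $\varphi_i$. In (E3) the innovator may do nothing. These deviations give

$$
\mu\ge c^{-\gamma},\qquad\mu(c-p\cdot\varphi)\le c^{1-\gamma},\qquad\sigma\omega\varphi_i^\sigma\le\mu p_i\varphi_i,\qquad\mu(wl_i+r_i+p_i\varphi_i)\le v_ig_i. \tag{EC.8}
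$$

Concavity in $l_E$ gives $\bar y-y\le w(1-l_E)$. Summing the last inequality of (EC.8) and using (E4), we obtain

$$
\Lambda\ge\mu(\bar y-c+p\cdot\varphi)\ge\mu\bar y-c^{1-\gamma}.
$$

Since $c^{1-\gamma}\le\mu^{1-1/\gamma}$, this says $\tilde\mu\le\tilde\Lambda+\tilde\mu^{1-1/\gamma}$. Also $\tilde\mu\ge\tilde c^{-\gamma}\ge1/\tilde c$. Hence

$$
(1-\underline\kappa)\tilde\mu\le\tilde\Lambda+C,\qquad1/\tilde c\le\tilde\mu\le C(1+\tilde\Lambda). \tag{EC.9}
$$

*Step 2: an upper bound on asset values.* By (7), $W_ie^{-u_i}+\int_0^t\Pi_ie^{-u_i}dt'$ is a nonnegative uniformly integrable martingale. On $[0,t_j]$ the process $e^{u_i}$ is bounded, continuous, and nondecreasing. Integration by parts gives, for $t\le t_j$,

$$
W_i(t)=\mathbb E_t\Big[W_i(t_j)+\int_t^{t_j}(\Pi_i-g_iW_i)\,dt'\Big].
$$

By Assumption 2(a) and (EC.9),

$$
\sum_i(\Pi_i-g_iW_i)\le U\big[(1-\underline\kappa)\tilde\mu-\tilde\Lambda\big]\le CU.
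$$

Let $j\to\infty$ and use transversality. We get $\sum_iW_i(t)\le C\,\mathbb E_t\int_t^TU\,dt'$, so (EC.4) gives

$$
\sum_i\tilde v_i\le C\min\{1,\mathbb E_t[T-t]\}. \tag{EC.10}
$$

The ratio of asset value to potential output is $\sum_i\tilde v_i/\tilde\mu$, and $\tilde\mu\ge1$. This proves the last claim of the lemma.

*Step 3: bound (B).* If privacy is priced, (EC.8) and (EC.10) give $\varphi_i^\sigma\le C\bar y^{1-\gamma}g_i$. With the remark after (EC.7), in all cases

$$
(\varphi_i/\bar\varphi)^\sigma\le C(1+g_i). \tag{EC.11}
$$

Integrating over a stage gives (EC.7), and hence (B).

*Step 4: a lower bound on asset values.* Since $\mu y\ge c^{1-\gamma}\ge\bar y^{1-\gamma}$, we have $\Pi_i\ge\underline\kappa U$. For $t$ in stage $j$, keep only the dividends in (7) that are paid before $t_{j+1}$. This gives

$$
\tilde v_i(t)\ge\mathbb E_t[t_{j+1}-t]/C. \tag{EC.12}
$$

*Step 5: a test project.* Add the objectives in (E1) and (E3), holding $c$ and the other fields fixed. The data payment cancels. So any $(l',r',\varphi',g')$ satisfying (2) and (4) obeys

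$$
v_ig'-\mu(wl'+r')-\omega\varphi'^{\,\sigma}\le v_ig_i\le\Lambda.
$$

Take $l'=1$, $r'=\bar y$, and $\varphi'=\min\{1,\chi\}\,\tilde c\,\bar\varphi$; for capital, take $r'$ alone. This satisfies (2), and by (EC.1) it allows $g'\ge\tilde cx_i/C$.

To bound its cost, note that $\omega\varphi'^{\,\sigma}\le C\bar y^{1-\gamma}$ and that $\mu w=\mu wl_E+\mu w(1-l_E)\le\mu\bar y+\Lambda$. Therefore $\tilde v_i\tilde cx_i\le C(1+\tilde\mu+\tilde\Lambda)$. By (EC.9) and (EC.10),

$$
\sqrt{\tilde v_ix_i}\le C(1+\tilde\Lambda)\le C\,\dot s(t). \tag{EC.13}
$$

*Step 6: bound (A).* By (EC.12), (EC.13), and Jensen's inequality, for $t$ in stage $j$,

$$
\sqrt{x_i(t_j)}\ \mathbb E_t\sqrt{t_{j+1}-t}\le C\dot s(t).
$$

Whether $t$ lies in stage $j$ is known at date $t$, and in that event so is $x_i(t_j)$. Integrate over the stage and take expectations. Since $\dot s$ integrates to one,

$$
\mathbb E\sqrt{x_i(t_j)\tau_j^3}\le C.
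$$

Thus $\sum_{j\ge1}j^{-2}\sqrt{x_i(t_j)\tau_j^3}$ is finite almost surely. Its terms are eventually below one, which is (A). Q.E.D.

### EC.1.3. Proof of Lemma 1: The Social Planner's Problem

Let $J(t)\ge0$ be minus the part of (1) that accrues after $t$ on an optimal path. Stopping all investment and data use at $t$ is feasible, so (EC.4) gives $J(t)\le CU(t)$. Hence $\int_{t_j}^{t_{j+1}}\varphi_i^\sigma\bar y^{\gamma-1}dt\le C$. This gives (EC.7) and (B).

For (A) we show that $x\tau_j\le C$, where $x=x_i(t_j)$. We may assume that $x$ is large. Modify the path at $t_j$ in two phases.

*First, double stock $i$.* Let $\theta=(1-\delta/\underline x)/3$, which is positive by Assumption 2(c). If $\alpha=0$, let $\theta=1/3$. Give stock $i$ labor $\theta$, goods $\theta\bar y$, and data $\theta\min\{1,\chi\}\bar\varphi$; capital needs only the goods. Hold the other knowledge stocks fixed, and replace depreciated capital.

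Output is at least $(1-\theta)\bar y$, and by (EC.5) replacement uses at most $(1-3\theta)\bar y$. So consumption is at least $\theta\bar y$, and (2) holds. By (EC.1), stock $i$ grows at a net rate of at least $x/C$ until it has doubled or one unit of time has passed. It therefore doubles after a time $\Delta\le C/x\le1$. The loss incurred in this phase is at most $C\Delta U(t_j)$.

*Second, replay the old path with delay $\Delta$.* At date $t+\Delta$, use the aggregate research inputs and aggregate gross investments of the old date $t\ge t_j$. Put all remaining workers in production and consume all remaining output. Every stock is at least as large as on the old path. So the replay satisfies (4), aggregate consumption is at least as large, and (2) holds.

During the replay of stage $j$, stock $i$ exceeds its old value by a factor of at least $1+1/e$. Output, and hence aggregate consumption, is then higher by a fixed factor. Since $c^{1-\gamma}\ge\bar y^{1-\gamma}$ on the old path, this saves at least $\tau_jU(t_j)/C$. The larger population and extra discounting multiply flow losses by at most $e^{(\gamma-1)n\Delta}$. Optimality therefore requires

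$$
J(t_j)\le C\Delta U(t_j)+e^{(\gamma-1)n\Delta}\big[J(t_j)-\tau_jU(t_j)/C\big].
$$

As $J(t_j)\le CU(t_j)$, we conclude that $\tau_j\le C\Delta\le C/x$. Q.E.D.

### EC.1.4. Limit Paths

Fix a feasible path satisfying (A) and (B), and regard $t$ and $u$ as functions of the clock $s$. The maps $s\mapsto(t(Ms),u(Ms))/M$ are nondecreasing and 1-Lipschitz. By the Arzelà–Ascoli theorem, every sequence $M\to\infty$ has a subsequence along which they converge locally uniformly. Call any such limit $(\hat t,\hat u)$ a *limit path*. It starts at zero and satisfies $\hat t+\sum_i\hat u_i=s$.

The corresponding limits of $M^{-1}\ln N$, $M^{-1}\ln(K/L)$, and $M^{-1}\ln\bar y$ are

$$
z=(\hat u_1,\dots,\hat u_m),\qquad k=\hat u_0-(n+\delta)\hat t,\qquad Q=\alpha k+(1-\alpha)\,a\cdot z.
$$

If $\alpha=0$, set $k=Q$ instead. Let $P=\big(n\hat t,\ n\hat t+Q,\ n\hat t+\min\{Q,\varepsilon Q\}\big)$. By (5), $M^{-1}\ln x_i$ converges locally uniformly to $\psi_i$, where

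$$
\psi_0=(1-\alpha)(a\cdot z-k),\qquad\psi_i=f_i(z;P)-z_i\quad(i\ge1).
$$

Call a point $s$ *slow* if $\psi_i(s)\le0$ for all $i$. The slow points form a closed set containing $0$.

**Lemma 2.** *Every limit path has the following properties.*

*(i) $\hat t$ is locally constant off the slow set, and $z_i$ is locally constant where $\psi_i<0$.*

*(ii) $Q$ is nondecreasing and $0\le Q\le a\cdot z$. Hence $\min\{Q,\varepsilon Q\}=\varepsilon Q$. Moreover, $\hat t+Q$ increases at a rate of at least $1/C$.*

*(iii) At slow points, $Q=a\cdot z$ and $z\ge H(\hat t,Q)$.*

*(iv) Let $\bar z$ be continuous and nondecreasing on $[s_0,s_1]$, with $\bar z(s_0)\ge z(s_0)$ and $\bar z\ge f(\bar z;P)$ throughout. Then $z\le\bar z$ on $[s_0,s_1]$.*

*Proof.* (i) Suppose $\psi_i>2\theta>0$ on an interval. For large $M$, the $O(M)$ corresponding stages have $x_i(t_j)\ge e^{\theta M}$. By (A), their total duration tends to zero. Likewise, if $\psi_i<-2\theta$, then by (B) the total increase of $u_i$ over these stages tends to zero.

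(ii) By (EC.5), $k\le a\cdot z$, and so $Q\le a\cdot z$. Where $k<a\cdot z$, part (i) makes $\hat t$ locally constant, so $k'\ge0$ almost everywhere there. On the set where $k=a\cdot z$, we have $k'=a\cdot z'\ge0$ almost everywhere. Thus $k$ and $Q$ are nondecreasing. Every $\hat u_i'$ is then at most $C(\hat t'+Q')$, and $\hat t'+\sum_i\hat u_i'=1$ gives the last claim.

(iii) At a slow point, $k=a\cdot z$ and $z\ge f(z;P)^+$.

(iv) Suppose $\theta=\max_{s,i}\,(z_i(s)-\bar z_i(s))/h_i>0$. Choose a maximizing pair $(s,i)$ with $s$ smallest, so that $s>s_0$. By (EC.2),

$$
\psi_i(s)\le f_i(\bar z+\theta h;P)-\bar z_i-\theta h_i\le-\theta.
$$

By (i), $z_i$ is constant just before $s$. Since $\bar z_i$ is nondecreasing, the maximum is also attained earlier, a contradiction. Q.E.D.

### EC.1.5. Proof of Proposition 1: The Threshold

Fix a realization on which (A) and (B) hold.

(a) Suppose $s=1$ is slow for some limit path. By Lemma 2(iii), at that point $Q\ge a\cdot H(\hat t,Q)\ge\Gamma Q$. Since $\Gamma>1$, this forces $Q=0$. Then $0\ge\hat t\,\Phi(0)$, so $\hat t=0$. This contradicts Lemma 2(ii).

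It follows that

$$
\liminf_{j\to\infty}\ j^{-1}\max_i\ln x_i(t_j)>0.
$$

Otherwise a subsequence of $M=j$ would produce a limit path for which $1$ is slow. By (A), $\tau_j$ decays geometrically, and $T=\sum_j\tau_j<\infty$.

Suppose output were bounded on $[0,T)$. Then $K$ and all research inputs would be bounded. Let $\theta(t)=\max_{i\ge1}u_i/h_i$. At a maximizing index, Assumption 1(a) gives $g_i\le Ce^{(Zu)_i-u_i}\le Ce^{-\theta}\le C$. So $\theta$ would be bounded on $[0,T)$, contradicting $s(t)\to\infty$.

(b) By (EC.3), Lemma 2(iv) applies to $\bar z=Qb+n\hat th$. Hence $Q\le a\cdot z\le\Gamma Q+n(a\cdot h)\hat t$, that is,

$$
Q\le\frac{n\,a\cdot h}{1-\Gamma}\,\hat t. \tag{EC.14}
$$

Lemma 2(ii) then gives $\hat t(s)\ge s/C$. A path with $T<\infty$ would have $\hat t\equiv0$, so $T=\infty$.

At a slow point $s>0$, Lemma 2(iii) gives $Q/\hat t\ge\Phi(Q/\hat t)$, and so $Q\ge g^*\hat t$. Between any other point and the last slow point before it, $\hat t$ is constant and $Q$ does not fall. Hence

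$$
Q\ge g^*\hat t\quad\text{everywhere}. \tag{EC.15}
$$

Finally, take any sequence of dates $t\to\infty$ and put $M=s(t)$. Along a subsequence, $t^{-1}\ln\bar y(t)\to Q(1)/\hat t(1)$ for some limit path. The bounds follow from (EC.14) and (EC.15). Q.E.D.

### EC.1.6. Proof of Proposition 2: The Growth Rate

We first show that $Q\le g^*\hat t$ on every limit path.

*Case 1: $f$ is convex.* Being homogeneous, $f$ is subadditive. So is $G$, by the comparison property stated after (EC.2).

We claim that every point is slow. If not, there is an interval $[s_0,s_1]$ with $s_0<s_1$ on which $\hat t$ is constant and whose left endpoint is slow. On it, put $\bar z=z(s_0)+(Q-Q(s_0))b$. By subadditivity,

$$
f(\bar z;P)\le f(z(s_0);P(s_0))+(Q-Q(s_0))\,f(b;0,1,\varepsilon)\le\bar z.
$$

Lemma 2 gives $Q\le a\cdot\bar z=Q(s_0)+\Gamma(Q-Q(s_0))$. So $Q$ is also constant on the interval, contradicting Lemma 2(ii).

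Thus $\psi_i\le0$ and $Q=a\cdot z$ everywhere. For almost every $s$ and each $i\ge1$, either $z_i'=0$ or $\psi_i=\psi_i'=0$. In the second case, subadditivity gives $z_i'=\frac d{ds}f_i(z;P)\le f_i(z';P')$. Therefore $z'\le f(z';P')^+$, which implies $z'\le H(\hat t',Q')$.

If $Q'>g^*\hat t'$ at such a point, then

$$
Q'\le a\cdot H(\hat t',g^*\hat t')+a\cdot H(0,Q'-g^*\hat t')=g^*\hat t'+\Gamma(Q'-g^*\hat t')<Q',
$$

which is impossible. Integrating $Q'\le g^*\hat t'$ gives the claim.

*Case 2: $f$ is concave and $n+\varepsilon g^*>0$.* Let $d(g)=n+\varepsilon g$ if $\varepsilon\ge0$, and $d(g)=n+\varepsilon g^*$ if $\varepsilon<0$. For $g\ge0$, put $\Psi(g)=a\cdot G(n,n+g,d(g))$.

All three input rates are positive, so the positive part in (9) is inactive. Iterating $f$ from zero then shows that $\Psi$ is concave. Also $\Psi(0)>0$ and $\Psi(g^*)=g^*$. Hence $\Psi(g)<g$ for $g>g^*$.

Let $\bar g=\sup_{s>0}Q/\hat t$, which is finite by (EC.14). By (EC.15), $P\le\hat t\,(n,n+\bar g,d(\bar g))$. Lemma 2(iv) therefore applies to $\bar z=\hat t\,G(n,n+\bar g,d(\bar g))$ and gives $Q\le\Psi(\bar g)\hat t$. So $\bar g\le\Psi(\bar g)$, which forces $\bar g\le g^*$.

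*Conclusion.* In both cases $Q=g^*\hat t$. By Lemma 2(ii), $\hat t$ is strictly increasing, so every point is slow. Then $z\ge\hat tH(1,g^*)$, and both sides have inner product $g^*\hat t$ with the positive vector $a$. Hence $z=\hat tH(1,g^*)$.

Passing to subsequences as in Appendix EC.1.5 gives the limits for $\bar y$ and $N$. It also gives $x_i\le e^{o(t)}$. In equilibrium, (EC.6) and (EC.11) imply

$$
g_i\le C(1+x_i)^{\sigma/(\sigma-1)}\le e^{o(t)}.
$$

Now (EC.9) and (EC.10) give $1\le\bar y/c\le e^{o(t)}$, and (EC.11) gives $\varphi_i\le\bar\varphi\,e^{o(t)}$. These are the remaining two claims. Q.E.D.

### EC.1.7. Proofs of Propositions 3 and 4: Planner and Welfare

*Proof of Proposition 3.* Existence is Proposition EC.1(a) below. Optimal paths satisfy (A) and (B) by Lemma 1. Appendices EC.1.4–EC.1.6 use only feasibility and these two bounds, apart from the final claims about $c$ and $\varphi_i$. Q.E.D.

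*Proof of Proposition 4.* Suppose $T<\infty$ and the privacy loss is finite. Redefine $x_i$ using $\bar\varphi=1$. Then (EC.7) holds, with a constant that depends on the path, and hence so does (B).

Every limit path has $\hat t\equiv0$. Bound (A) was used in Lemma 2 only to keep $\hat t$ constant, so that lemma holds with $\varepsilon=0$. Part (iv) with $\bar z=Q\,G(0,1,0)$ gives $Q\le\Gamma(0)Q$. Thus $Q\equiv0$, contradicting part (ii).

The second statement now follows from Propositions 1 and 3, because $\Gamma((1-\gamma)/\sigma)\le\Gamma(0)<1$ and never investing gives finite welfare. Q.E.D.

## EC.2. Extended Discussions

### EC.2.1. Existence of Optimal and Equilibrium Paths

**Proposition EC.1.** *(a) The planner's problem has a solution.*

*(b) Let $\eta_i$, $\kappa_i$, and $\omega$ be constant. Suppose that $\alpha>0$ or that research uses no goods. Then a deterministic equilibrium exists, whatever the value of $\Gamma$.*

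*Proof.* (a) Take a maximizing sequence. Along a subsequence, $(t,u)$ converges locally uniformly as a function of $s$. Let $T$ be the terminal date of the limit. On bounded clock intervals the controls, including $g$, are uniformly bounded, so $dt/ds$ is bounded away from zero. Hence the stocks converge uniformly on compact subsets of $[0,T)$. Along a further subsequence, the controls converge weakly in $L^2$ on each such set.

The constraints, written as inequalities, are convex in the controls and jointly continuous. So the limit is feasible. The flow loss is nonnegative, convex, and lower semicontinuous. By Mazur's and Fatou's lemmas, the loss of the limit on each compact subset of $[0,T)$ is at most the infimum of total losses. The limit is therefore optimal.

(b) *Static problem.* Fix $t$, $u$, and $v\ge0$. Maximize

$$
\frac{c^{1-\gamma}}{1-\gamma}-\omega\sum_i\varphi_i^\sigma+\sum_iv_ig_i
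$$

subject to (2)–(4) and to demand not exceeding supply for goods, labor, and data. This concave program satisfies Slater's condition for the market constraints. It has solutions at which the data markets clear, because $F_i$ is nondecreasing.

Any such solution, paired with any multiplier vector $(\mu,\mu w,\mu p)$, satisfies (E1)–(E4). Solutions and multipliers form two convex sets, which are locally bounded and have closed graphs in $(t,u,v)$.

Output $y$ is the same at all solutions. If $\alpha>0$, (E2) determines $l_E$. Otherwise $y=c$, which is unique by strict concavity. So the resulting set of pairs $(g,\mu y)$ is nonempty, compact, convex, and upper semicontinuous in $(t,u,v)$.

*Finite horizon.* Let $q_i=W_ie^{-u_i}$ and $X=(t,u,q)$. We seek a solution of $dX/ds\in\mathcal H(X)$, where $\mathcal H(X)$ consists of the vectors

$$
\frac{\big(1,\ g,\ (-\Pi_ie^{-u_i})_i\big)}{1+\sum_ig_i}
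$$

generated by the static problem. Linear-fractional maps preserve convexity, so $\mathcal H$ is upper semicontinuous with compact convex values.

For such correspondences we use the convergence theorem of Aubin and Cellina (1984, Section 1.4) in the following form. Suppose $X^k\to X$ and $\tilde X^k\to\tilde X$ uniformly on a compact interval, all paths share a Lipschitz constant, and $d\tilde X^k/ds\in\mathcal H(X^k)$ almost everywhere. Then $d\tilde X/ds\in\mathcal H(X)$ almost everywhere.

Fix a horizon $S$. When the coordinates of $(t,u)$ lie in $[0,S]$, (EC.9) bounds the $q$-component of $\mathcal H$ by $C_S(1+|q|)$. Let $\mathcal K$ be the compact convex set of Lipschitz paths on $[0,S]$ such that:

- each coordinate of $(t,u)$ starts at zero, is nondecreasing, and is 1-Lipschitz;
- $q$ is nonincreasing, $q(S)=0$, and $|dq/ds|\le C_Se^{C_S(S-s)}$.

Assign to $X\in\mathcal K$ all paths with the same boundary conditions whose derivative lies in $\mathcal H(X(s))$ almost everywhere. This set is nonempty and convex. It lies in $\mathcal K$ because $1+|q(s)|\le e^{C_S(S-s)}$. The convergence theorem gives a closed graph, so the Kakutani–Fan–Glicksberg theorem gives a fixed point.

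*Infinite horizon.* Step 2 of Appendix EC.1.2 applies to this fixed point, whose terminal values are zero. It gives $\sum_iW_i\le CU$ with $C$ independent of $S$. The fixed points are therefore equi-Lipschitz on bounded clock intervals.

As $S\to\infty$, a subsequence converges to a solution on $[0,\infty)$ with $\sum_iW_i\le CU$. Since $U\to0$, both $W_i$ and $q_i$ tend to zero, which gives both parts of (7). Filippov's measurable selection lemma supplies allocations and prices satisfying (E1)–(E4). Finally, $dt/ds$ is locally bounded away from zero, so the solution can be written in calendar time. Q.E.D.

### EC.2.2. Derivations for Cobb–Douglas Networks

Here $f(z;\ell,r,d)=Zz+\lambda\ell+\nu r+\xi d$. Let $z=(Zz+B)^+$ for a vector $B$. For any set $S$ we have $z_S\ge Z_{SS}z_S+B_S$. Since $(I-Z_{SS})^{-1}\ge0$, it follows that $a\cdot z\ge\pi_SB_S$, with equality when $S$ is the support of $z$. Hence $\Gamma=\max_S\Gamma_S$ and

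$$
\Phi(g)=\max_S\big\{n\,\pi_S(\lambda+\nu+\xi)_S+\Gamma_Sg\big\}.
$$

Solving $g=\Phi(g)$ gives (11).

Now suppose $B=\nu+\varepsilon\xi$ is strictly positive. Then $b=(I-Z)^{-1}B$ is strictly positive, and $(Z+Ba^\top)b=b+(\Gamma-1)B$. By the Collatz–Wielandt bounds, the spectral radius of $Z+Ba^\top$ lies on the same side of one as $\Gamma$.

Finally, keep $B$ strictly positive but let $Z$ have spectral radius at least one. Lemma 1 and Lemma 2(i)–(ii) do not use the spectral bound. At a slow point,

$$
z\ge Zz+n\hat t(\lambda+\nu+\xi)+QB.
$$

Multiplying by a nonnegative left Perron vector of $Z$ forces $\hat t=Q=0$. So $s=1$ is never slow, and $T<\infty$ follows as in Appendix EC.1.5. Q.E.D.
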